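\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,booktabs,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bu}{\mathbf{u}}
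\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\begin{center}
{\Large\bf Almost bounded orbits and natural density of invariant sets\\[1.5mm]
for Collatz-type maps over number fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}\textbf{Abstract}\end{center}

\begin{quotation}
\noindent
Let $T$ be a map of the integers of a number field of degree $d$ which
is affine on each residue class modulo an ideal. The slopes are
arbitrary nonzero elements of the field. We assume only that the
associated Markov chain of residue classes is finite and that the drift
is negative at every archimedean place. We prove that, for all
$X,H\ge2$,
\[
 \#\Bigl\{x:\|x\|\le X,\ \min_{n\le C\log X}\|T^n(x)\|>H\Bigr\}
 \le CH^{-c}X^d .
\]
Thus Tao's almost-boundedness theorem holds over every number field, in
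natural density and with a power saving, under the drift condition of
Matthews, Watts and Leigh. Different embeddings may contract at
different rates, and the multipliers need not be prime to the modulus.
Under a nonlattice condition, every invariant set has a natural density,
and the densities of the grand orbits add up to one. The proof does not
use Tao's theorem. Its Fourier decay estimate comes from the uniform
bound for the number of solutions of a unit equation.
\end{quotation}

\tableofcontents

\section{\textbf{Introduction}}

The prototype of the maps considered here is
\begin{equation}\label{eq:T}
 T(n)=\begin{cases}n/2,&n\text{ even},\\(3n+1)/2,&n\text{ odd}.\end{cases}
\end{equation}
Each of its positive orbits is conjectured to reach $1$. The reason for
expecting descent is a drift computation: the two slopes should occur
equally often, and their product is less than one. Matthews and Watts
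\cite{MW1} made this computation for arbitrary multipliers prime to the
modulus. They \cite{MW2} and Leigh \cite{Leigh} removed the coprimality
by means of a Markov chain of residue classes, and the same questions
have been asked in rings of algebraic integers; see the survey
\cite{Matthews}. We prove that over every number field, whenever this
chain is finite, negative drift does bring almost every orbit down to
almost bounded size.

For \eqref{eq:T}, the first density theorems are due to Terras and
Everett \cite{Terras,Everett}. Korec \cite{Korec} showed that almost
every $n$ falls below $n^{0.793}$, and Inselmann \cite{Inselmann}
reached every positive exponent. Tao \cite{Tao} replaced the power by
an arbitrary function tending to infinity, using logarithmic density.
His theorem was extended to natural density by Mazur \cite{Mazur} and
given a power saving by Nashida \cite{Nashida}. Leen \cite{Leen} proved
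that the invariant sets of \eqref{eq:T} have natural densities.

For maps of $\Z$ with one division branch and a single further
multiplier prime to the modulus, Tao's theorem was proved by
Gon\c{c}alves, Greenfeld and Madrid \cite{GGM}, and in natural density
by Nashida \cite{NashidaG}. Petojevi\'c and Tamura \cite{PT} developed
the coalescence of orbits for this family. For canonical residues they
deduce that an invariant set has a natural density if it has a
logarithmic one; they do not prove that either exists. Their paper is
our starting point, and we quote the four 2026 preprints above as they
are described there.

Less is known in higher degree. Kionke \cite{Kionke} constructed maps
of lattices for which almost all points have finite stopping time,
although most points diverge. Siegel and O'Dwyer \cite{SO} give an
almost-boundedness theorem on number rings in logarithmic density.
Their hypotheses include $(p-1)^2\rho^d<1$, where $p$ is the number of
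branches and $\rho$ is the product of the operator norms of the slopes.
They allow $\Q$-linear slopes, whereas ours are elements of the field.

\subsection*{Main results}

Let $K$ be a number field of degree $d$ with ring of integers $\cO$,
and let $\|x\|$ be the largest absolute value of a conjugate of $x$.
Let $T$ be given by $T(x)=\lambda_jx+b_j$, with $\lambda_j\in K^\times$,
on each class $j$ modulo an ideal. Definition~\ref{def:map} attaches to
$T$ a version of Leigh's chain. We say that $T$ has \emph{finite type}
if the chain is finite. This is automatic when no prime divides both a
numerator and a denominator of the slopes. We call $T$
\emph{contracting} if the stationary mean of $\log|\sigma(\lambda_j)|$
is negative for every recurrent class and every embedding $\sigma$.

The basic case is
\begin{equation}\label{eq:MW}
 T(x)=\frac{m_jx+r_j}{\ell}\qquad(x\equiv j\bmod\ell),
\end{equation}
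where $\ell\in\cO$ is neither zero nor a unit, $m_j\in\cO$ is prime to
$\ell$, and $r_j\equiv-m_jj\pmod\ell$. This map has finite type, and it
is contracting exactly when $\prod_j|\sigma(m_j/\ell)|<1$ for every
$\sigma$.

\medskip\noindent
\textbf{Almost bounded orbits.}
For every contracting map of finite type, Theorem~\ref{thm:A} provides
$c,C>0$ such that
\[
 \#\Bigl\{x:\|x\|\le X,\ \min_{n\le C\log X}\|T^n(x)\|>H\Bigr\}
 \le CH^{-c}X^d\qquad(X,H\ge2).
\]
In particular, if $f(x)\to\infty$, then $\min_n\|T^n(x)\|<f(x)$ on a set
of natural density one. No converse is claimed; it is open already for
the $5x+1$ map.

\medskip\noindent
\textbf{Natural density of invariant sets.}
Call $E$ \emph{invariant} if $E\triangle T^{-1}(E)$ is finite. Under the
additional nonlattice condition of Definition~\ref{def:drift},
Theorem~\ref{thm:B} shows that every invariant set has a natural
density and that the densities of the grand orbits have sum one. Some
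such condition is needed: the integers with leading digit $1$ form an
invariant set for $x\mapsto\lfloor x/10\rfloor$.

\medskip\noindent
\textbf{Two examples.}
On $\Z$, let $T(x)$ be $x/4$, $10x+6$, $x/2$ or $(3x+1)/2$ according as
$x\equiv0,1,2,3\pmod4$. The states are these four classes and $8\Z$,
with stationary weights $(2,3,2,3,3)/13$. The drift is
$\frac3{13}\log\frac{15}{16}<0$, although the product of the four slopes
exceeds one. On $\Z[\varphi]$, where $\varphi=(1+\sqrt5)/2$, take
\eqref{eq:MW} with $\ell=2$ and multipliers $1,3,\varphi^3,\varphi^{-2}$.
The drifts are $\frac14\log(3\varphi^{\pm1}/16)<0$, while
$\rho=3\varphi^5/16>1$. Both theorems apply to both maps.

\subsection*{Arithmetic consequences and method}

The first theorem covers maps of $\Z^d$ whose matrices commute and act
irreducibly over $\Q$ (Corollary~\ref{cor:matrix}). For an invariant set
$G\subseteq\N$ of the standard map, Corollary~\ref{cor:standard} gives
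equidistribution modulo powers of $3$ with error $O_A(x/\log^Ax)$. The
corresponding error in \cite{PT} has order $x/\sqrt{\log x}$. It follows
that the defect integral of \cite{PT} converges absolutely, which
answers the last question in their list of open problems.

A new difficulty appears when $d>1$. The drifts at different embeddings
are in general different. The fastest conjugate of $T^n(x)$ then becomes
bounded while $\|T^n(x)\|$ is still a power of $\|x\|$, and the rest of
the descent takes place in a set of density zero. For diagonal matrices
on $\Z^2$ this really does destroy the theorem
(Remark~\ref{rem:reducible}). We follow the orbits through adelic boxes
of arbitrary shape, and we prove a mixing theorem jointly at the primes
of the multipliers and at all archimedean places but one.

The outline of the mixing argument is Tao's \cite{Tao}: rearrange short
blocks of branches, distinguish black from white times, and combine
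Fourier decay with separation of the offsets through Plancherel's
theorem. Separation by the product formula goes back to Garsia
\cite{Garsia}. Rounding the phases is the Erd\H{o}s--Kahane device; see
\cite{CFMZ} for a recent use. We replace Tao's geometric analysis of the
black region by a Diophantine one. A long window with few white times
forces one of the accumulated slopes to occur in a solution of one of
boundedly many unit equations, and this has small probability. The power
saving comes from applying a crude count of preimages, in the spirit of
\cite{Inselmann}, to the mixing error alone. Coalescence is not used.

\subsection*{Organization}

Sections~\ref{sec:notation} and~\ref{sec:terras} set up the chain and
its affine maps. Sections~\ref{sec:fourier} and~\ref{sec:mixing} prove
Fourier decay and mixing, and Section~\ref{sec:transport} transfers
these estimates to algebraic integers. The two main theorems are proved
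in Sections~\ref{sec:bounded} and~\ref{sec:density}. Remaining questions
are collected in Section~\ref{sec:problems}.

\section{\textbf{Notation and definitions}}\label{sec:notation}

The letters $c,C$ denote positive constants which depend on $T$ and may
change between occurrences. The exponent $A>0$ is arbitrary, and implied
constants may depend on it. Table~\ref{tab:notation} lists the other
conventions.

\begin{table}[!htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.15\textwidth}
>{\raggedright\arraybackslash}p{0.8\textwidth}@{}}
\toprule
Symbol & Meaning\\
\midrule
$|x|_v$, $d_v$ & For $v\mid\infty$, the usual modulus and $d_v=[K_v:\R]$;
for finite $v$, the normalized absolute value and $d_v=1$. Thus
$\prod_v|x|_v^{d_v}=1$ on $K^\times$\\
$\|x\|$ & $\max_{v\mid\infty}|x|_v$\\
$\A$, $\vol$ & Adeles of $K$; a product Haar measure giving $K$ covolume one\\
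$K_S$, $\A^S$, $|x|_S$ & $\prod_{v\in S}K_v$; the complementary factor of
$\A$; $\prod_{v\in S}|x|_v^{d_v}$\\
$\chi$ & $\chi_\Q\circ\operatorname{Tr}$, where $\chi_\Q$ is trivial on $\Q$
and on $\widehat\Z$, and equals $e^{-2\pi i\theta}$ on $\R$\\
Box & A product of balls $\{|z-a_v|_v\le r_v\}$, $r_v>0$, almost all equal
to $\cO_v$, with specified centre and radii\\
\bottomrule
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

\smallskip\noindent\textbf{Collatz-type maps.}
Let $\fl$ be a nonzero ideal and $\cD\subseteq\cO$ a nonempty union of
classes modulo $\fl$. A \emph{Collatz-type map} is a map $T:\cD\to\cD$
whose restriction to each of these classes is affine, with slope in
$K^\times$. Let $P$ be the set of primes dividing the denominator of
some slope. If $s$ lies in one class modulo $\fl$, we write
$g_s(z)=\lambda_sz+b_s$ for the branch used on $s$. Natural densities
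are taken along the sets $\{x\in\cD:\|x\|\le X\}$.

\begin{definition}\label{def:map}
A \emph{state} is a residue class $s=a+\fa\subseteq\cD$, where $\fa$ is
$\fl$ times a product of primes of $P$. Let $\fa'$ be the least common
multiple of $\fl$ and the $P$-part of $\lambda_s\fa$. The
\emph{successors} of $s$ are the classes modulo $\fa'$ which meet
$T(s)$. The chain moves from $s$ to a uniformly chosen successor. Its
state space consists of the states reachable from the classes modulo
$\fl$, and $T$ has \emph{finite type} if this space is finite.
\end{definition}

Every $x\in s_0$ \emph{follows} exactly one path $w=(s_0,\ldots,s_n)$ of
length $n$, in the sense that $T^i(x)\in s_i$ for all $i$. Put
\[
 g_w(z)=g_{s_{n-1}}\circ\cdots\circ g_{s_0}(z)=\Lambda_wz+B_w .
\]
We call $\Lambda_w$ the \emph{slope} and $B_w$ the \emph{offset} of $w$.
For the chain started at $s$ we use $\Pb_s$ and $\E_s$. We write
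$\Lambda_n,B_n$ for the slope and offset of its first $n$ steps, and
$\mathcal F_n$ for their history.

\begin{definition}\label{def:drift}
The \emph{drift} at a place $v$ of a recurrent class with stationary law
$\pi$ is $\mu_v=\sum_s\pi(s)\log|\lambda_s|_v$. A map of finite type is
\emph{contracting} if $\mu_v<0$ for every recurrent class and every
$v\mid\infty$. It is \emph{nonlattice} if, for every recurrent class and
every archimedean $v$ whose drift is the largest archimedean drift of
the class, two closed paths $w,w'$ in the class have $|\Lambda_w|_v$ and
$|\Lambda_{w'}|_v$ multiplicatively independent.
\end{definition}

\smallskip\noindent\textbf{Classical tools.}

\begin{lemma}[counting in boxes]\label{lem:count}
A box in $\A$ of volume $V$ contains $V+O(1+V^{1-1/d})$ elements of $K$.
\end{lemma}

\begin{proof}
The box is a translate of an idele times the unit box. The norm-one
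idele class group is compact. Hence, after division by an element of
$K^\times$, the finite places define a coset of one of finitely many
fractional ideals, and all archimedean radii are $\asymp V^{1/d}$. The
usual lattice point estimate applies.
\end{proof}

\begin{lemma}[Evertse--Schlickewei--Schmidt {\cite[Theorem~1.1]{ESS}}]
\label{lem:ESS}
Let $\Gamma\subset K^\times$ be a finitely generated group and
$a_1,\ldots,a_n\in K^\times$. The number of solutions of
$a_1x_1+\cdots+a_nx_n=1$ in $\Gamma^n$ with no vanishing subsum is
bounded in terms of $n$ and the rank of $\Gamma$ alone.
\end{lemma}

\begin{lemma}[key renewal theorem {\cite[Ch.~XI]{Feller}}]\label{lem:KRT}
Let $(S_n)$ be a random walk on $\R$ whose step has finite negative mean
and is not confined to a discrete subgroup. If $z$ is continuous almost
everywhere and $z(u)\ll(1+|u|)^{-2}$, then $\sum_{n\ge0}\E z(u+S_n)$ has
a finite limit as $u\to+\infty$.
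\end{lemma}

We also use the central limit theorem for a centred additive functional
of a finite irreducible Markov chain. Its limiting variance is positive
unless the functional has sum zero on every closed path.

\section{\textbf{The Terras correspondence and the random affine map}}
\label{sec:terras}

Let $\cR$ be a finite set of states which contains all successors of its
members. Let $Q$ be the set of primes outside $P$ which divide some
$\lambda_s$, $s\in\cR$. Let $S$ consist of $Q$ and the archimedean
places. The slopes $\lambda_s$, $s\in\cR$, are units outside $S\cup P$.
Denote the closures of $s$ in $K_Q$ and in $\A^S$ by $s_Q$ and $\bar s$.

A \emph{cell} is a pair $(s,\cB)$, where $s\in\cR$ and
$\cB\subset K_S$ is a box whose $Q$-part lies in $s_Q$. Its
\emph{points} are the elements of $K\cap(\cB\times\bar s)$; they belong
to $s$. Its \emph{volume} is that of $\cB\times\bar s$. For
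$F:\cD\to[0,1]$ put
\[
 \Phi_F(s,\cB)=\frac1{\vol(\cB\times\bar s)}
 \sum_{x\in K\cap(\cB\times\bar s)}F(x).
\]
By Lemma~\ref{lem:count}, $\Phi_F\ll1$ on cells of volume $\gg1$.

\begin{lemma}[Terras correspondence]\label{lem:terras}
For a path $w=(s_0,\ldots,s_n)$ in $\cR$ put $[w]=g_w^{-1}(\bar s_n)$.
\begin{enumerate}
\item[(a)] For fixed $s_0$ and $n$, the sets $[w]$ partition $\bar s_0$.
A point of $s_0$ follows $w$ exactly when it lies in $[w]$, and
$\Pb_{s_0}(w)=\vol[w]/\vol\bar s_0\asymp|\Lambda_w|_S$.
\item[(b)] For every cell,
$\Phi_{F\circ T^n}(s,\cB)=\E_s\Phi_F(s_n,\Lambda_n\cB+B_n)$.
\item[(c)] Paths with the same length, endpoints and slope $\Lambda$ have
distinct offsets. These offsets are integral at $Q$, and their images in
$\A^S$ lie in one box of volume $\asymp|\Lambda|_S^{-1}$. For every box
$\cB\subset K_S$,
\begin{equation}\label{eq:sep}
 \Pb_s(s_n=s',\ \Lambda_n=\Lambda,\ B_n\in\cB)\ll|\Lambda|_S+\vol\cB .
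\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Compare the ideals $\fa'$ and $\lambda_s\fa$ of
Definition~\ref{def:map}. The valuation of the first is at least that of
the second on $P$, at most that of the second on $Q$, and equal to it
elsewhere. Hence the sets $\bar s'$, for the successors $s'$ of $s$,
divide $g_s(\bar s)$ into parts of equal volume, and
$g_s(s_Q)\subseteq s'_Q$. Induction proves (a), since the product
formula gives $\vol[w]=|\Lambda_w|_S\vol\bar s_n$.

The map $g_w$ preserves $K$ and the volume on $\A$. It sends
$\cB\times[w]$ onto $g_w(\cB)\times\bar s_n$ and agrees with $T^n$ on
the elements of $K$ in the first set. This proves (b).

The map $g_w$ and the state $s_n$ determine $[w]$, and therefore $w$.
All $\lambda_s$ and $b_s$ are integral at $Q$. For a fixed
$y\in\bar s_n$, the inclusion $\bar s_n\subseteq g_w(\bar s_0)$ gives
$B_w\in y-\Lambda\bar s_0$. By Lemma~\ref{lem:count}, at most
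$O(1+\vol\cB/|\Lambda|_S)$ of the offsets lie in $\cB$. Together with
(a), this proves \eqref{eq:sep}.
\end{proof}

From now on $\cR$ is also irreducible and has negative archimedean
drifts. Then $\mu_v<0$ for all $v\in S$, and
$\sum_{v\in S\cup P}d_v\mu_v=0$. Since the slopes commute, the pair
$(s_n,\Lambda_n)$ takes $O(n^C)$ values.

\begin{lemma}[moments and returns]\label{lem:moments}
For every place $v$, every $s\in\cR$, $n\ge1$ and $t\ge0$,
\begin{equation}\label{eq:LD}
 \Pb_s\bigl(\bigl|\log|\Lambda_n|_v-n\mu_v\bigr|\ge t\bigr)\ll e^{-ct^2/n}.
\end{equation}
There are $\gamma\in(0,1]$ and $R_0\ge1$ such that
\begin{equation}\label{eq:offset}
 \E_s\|B_n\|^\gamma\ll1,\qquad
 \Pb_s(\|B_t\|>R_0\text{ for all }n\le t\le2n)\ll e^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
The Poisson equation for the chain writes $\log|\Lambda_n|_v-n\mu_v$ as
a martingale with bounded increments plus a bounded term. Azuma's
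exponential moment bound gives \eqref{eq:LD}, and also
$\E_s\|\Lambda_n\|^\gamma\ll e^{-cn}$ for small $\gamma$. The first
estimate in \eqref{eq:offset} follows from
$B_n=\sum_{i<n}b_{s_i}\Lambda_n/\Lambda_{i+1}$.

Fix $n_1$ with $\E_s\|\Lambda_{n_1}\|^\gamma\le1/4$ for all $s$. If
$R_0$ is large and $\|B_t\|>R_0$, then
\[
 \E[\|B_{t+n_1}\|^\gamma\mid\mathcal F_t]
 \le\tfrac14\|B_t\|^\gamma+C\le\tfrac12\|B_t\|^\gamma .
\]
Iterating from $t=n$ and applying Markov's inequality proves the second.
\end{proof}

\begin{lemma}[spanning blocks]\label{lem:span}
There is $L\ge1$ with the following property. From each $s\in\cR$ there
are paths $w_0,\ldots,w_d$ of length $L$, with a common endpoint and a
common slope $\Lambda$, such that the numbers
$e_{s,i}=(B_{w_i}-B_{w_0})/\Lambda$, $1\le i\le d$, form a $\Q$-basis
of $K$.
\end{lemma}

\begin{proof}
For large $L$, with probability at least $1/2$ we have $\|B_L\|\le C$
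and $|\Lambda_L|_S\le e^{-cL}$. Hence one endpoint and one such slope
$\Lambda$ are shared by $\gg L^{-C}|\Lambda|_S^{-1}$ paths with bounded
offsets. By Lemma~\ref{lem:terras}(c) and the product formula, the
difference $y$ of two of these offsets satisfies
$\|y\|^d\gg|\Lambda|_S$. An affine hyperplane of $K\otimes\R$ therefore
contains only $O(|\Lambda|_S^{-1+1/d})$ of them. For large $L$ it cannot
contain them all.
\end{proof}

Call $\cR$ \emph{degenerate} if $(\log|\Lambda_w|_v)_v$ is a real
multiple of $(\mu_v)_v$ for every closed path $w$, where $v$ runs over
all places.

\begin{lemma}\label{lem:anti}
\begin{enumerate}
\item[(a)] If $\cR$ is degenerate, then $\|T^n(x)\|\ll1+e^{-cn}\|x\|$ for
every $x$ in a state of $\cR$.
\item[(b)] Otherwise, for each fixed $M$,
\[
 \sup_{s,\Lambda}\Pb_s(\Lambda_t=\Lambda\text{ for some }N\le t\le MN)
 \longrightarrow0\qquad(N\to\infty).
\]
\end{enumerate}
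\end{lemma}

\begin{proof}
(a) A closed path of positive length with vector $\tau(\mu_v)_v$ has
probability $|\Lambda_w|_S=\exp(\tau\sum_{v\in S}d_v\mu_v)$. This is
less than one: otherwise the chain would be a deterministic cycle, and
$\tau$ would be both zero and the length of $w$. Thus $\tau>0$ and
$\|\Lambda_w\|<1$. Removing simple cycles from an arbitrary path of
length $n$ gives $\|\Lambda_w\|\ll e^{-cn}$, and hence $\|B_w\|\ll1$.

(b) Some linear combination $\omega(x)$ of the functions $\log|x|_v$ has
drift zero and is nonzero on the slope of a closed path. Then
$\omega(\Lambda_t)/\sqrt t$ has a nondegenerate normal limit. Fix
$v\mid\infty$. With probability $1-o(1)$ we have
$|\log|\Lambda_t|_v-t\mu_v|\le N^{2/3}$ for all $t\le MN$. This confines
the relevant times to a deterministic interval $[t_0,t_0+CN^{2/3}]$ with
$t_0\ge N$. By \eqref{eq:LD}, with probability $1-o(1)$ the quantity
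$\omega(\Lambda_t)$ varies by at most $N^{2/5}$ on this interval.
Finally, $\Pb_s(|\omega(\Lambda_{t_0})-\omega(\Lambda)|\le N^{2/5})$
tends to zero uniformly in $\Lambda$, by the central limit theorem.
\end{proof}

In Sections~\ref{sec:fourier}--\ref{sec:transport} we assume that $\cR$
is nondegenerate.

\section{\textbf{Fourier decay from the unit equation}}\label{sec:fourier}

Fix any archimedean place $v_0$. Put $S'=S\setminus\{v_0\}$ and
$K'=K_{S'}$. If $S'$ is empty, this section and the next are not needed.
We embed $K'$ in $\A$ by setting the other coordinates equal to zero.
The characters of $K'$ are $z\mapsto\chi(\zeta z)$, $\zeta\in K'$. The
\emph{level} of $\zeta$ is
\[
 \lev\zeta=\max_{v\in S'}\frac{\log|\zeta|_v}{|\mu_v|}.
\]
Put $\zeta_t=\zeta/\Lambda_t$. A multiple $t$ of $L$ is \emph{white} if
$|\chi(\zeta_te_{s_t,i})-1|>\varepsilon_0$ for some $i$, and
\emph{black} otherwise. The constant $\varepsilon_0$ is fixed by the
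next lemma.

\begin{lemma}[rounding]\label{lem:round}
There are $\varepsilon_0>0$, a compact set $\Omega\subset\A$ and a finite
set $W\subset K$ with the following property. For every $\zeta$ and
every path there are $\beta_0,\beta_L,\beta_{2L},\ldots\in K$ such that
\[
 \beta_t-\zeta\in\Lambda_t\Omega,\qquad
 \beta_{t+L}-\beta_t\in\Lambda_tW,
\]
and $\beta_{t+L}=\beta_t$ whenever $t$ and $t+L$ are both black.
\end{lemma}

\begin{proof}
The coordinates of $\zeta_t$ in the basis dual to $(e_{s_t,i})_i$ are
the rational adeles $\operatorname{Tr}(\zeta_te_{s_t,i})$. Reduce them
modulo $\Q$ into $[-\frac12,\frac12)\times\widehat\Z$. This gives
$\zeta_t=\alpha_t-\eta_t$, with $\alpha_t\in K$ and with $\eta_t$ in a
fixed compact set $\Omega$. If $t$ is black, then
$\|\eta_t\|\le C\varepsilon_0$. Put $\beta_t=\Lambda_t\alpha_t$. Then
\[
 (\beta_{t+L}-\beta_t)/\Lambda_t
 =(\Lambda_{t+L}/\Lambda_t)\eta_{t+L}-\eta_t
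\]
lies in $K$ and in a fixed compact subset of $\A$. It therefore lies in
a finite set $W$ independent of $\varepsilon_0$. For two black times its
size is $O(\varepsilon_0)$, so it vanishes if $\varepsilon_0$ is small.
\end{proof}

\begin{lemma}[white times in a window]\label{lem:window}
There is an integer $M\ge3$ such that, for every fixed $h$,
\[
 \Pb_s\bigl([0,MN)\text{ contains at most $h$ white times}\bigr)
 \longrightarrow0\qquad(N\to\infty),
\]
uniformly in $s$ and in all $\zeta$ with $N/2\le\lev\zeta\le2N$.
\end{lemma}

\begin{proof}
By \eqref{eq:LD} we may assume that
$|\log|\Lambda_t|_v-t\mu_v|\le N^{2/3}$ for $t\le MN$ and $v\in S\cup P$.
Put $\theta=1/(2h+1)$. Divide each of $[N,2N)$ and $[(M-1)N,MN)$ into
$2h+1$ intervals of length $\theta N$. If there are at most $h$ white
times, then $\beta_t$ changes at most $2h$ times. It is thus constant on
an interval $I$ of the first family and on an interval $I'$ of the
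second.

Suppose that $\beta_t=\beta$ on one of the intervals, say
$[a,a+\theta N)$. Use $\beta-\zeta\in\Lambda_t\Omega$ at its last time
for $v\in S$, and at its first time for $v\notin S$. We obtain
\begin{equation}\label{eq:run}
 |\beta-\zeta|_v\le C_v\cdot
 \begin{cases}
 \exp((a+\theta N)\mu_v+N^{2/3}),&v\in S,\\
 \exp(a\mu_v+N^{2/3}),&v\in P,\\
 1,&\text{otherwise},
 \end{cases}
\end{equation}
where $C_v=1$ for almost all $v$. Since $\sum_{S\cup P}d_v\mu_v=0$, this
box has volume $O(e^{-c\theta N})$. For large $N$ the product formula
allows at most one element of $K$ in it. The box does not depend on the
path. Hence the values $\beta_I$ and $\beta_{I'}$ are determined by
$\zeta$ and the two intervals.

We claim that $\beta_I\ne\beta_{I'}$. Suppose that both equal $\beta$.
Since $\zeta_{v_0}=0$, the bound \eqref{eq:run} for $I'$ gives
$|\beta|_{v_0}\le e^{(M-1)N\mu_{v_0}}$ for large $N$. The bound for $I$
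and $\lev\zeta\le2N$ give $\prod_{v\ne v_0}|\beta|_v^{d_v}\le e^{CN}$,
with $C$ independent of $M$ and $h$. Fix $M$ with $(M-1)|\mu_{v_0}|>C$.
The product formula forces $\beta=0$. But then \eqref{eq:run} gives
$\lev\zeta\le0$, a contradiction.

By Lemma~\ref{lem:round}, we now have
\[
 0\ne\beta_{I'}-\beta_I=y_1\Lambda_{t_1}+\cdots+y_n\Lambda_{t_n},
 \qquad n\le2h,\quad y_i\in W\setminus\{0\},\quad N\le t_i<MN .
\]
Delete vanishing subsums. There are $O_h(1)$ choices for $I$, $I'$ and
the $y_i$. Apply Lemma~\ref{lem:ESS} to the group generated by the
slopes. It shows that some $\Lambda_{t_i}$ belongs to a set of $O_h(1)$
numbers which depends on $\zeta$ and $N$, but not on the path. By
Lemma~\ref{lem:anti}(b), this event has probability $o(1)$.
\end{proof}

\begin{proposition}[Fourier decay]\label{prop:fourier}
If $-2m/3\le\lev\zeta\le m^{4/5}$, then for all $s,s',\Lambda$,
\[
 \bigl|\E_s[\chi(\zeta B_m/\Lambda_m);\ s_m=s',\ \Lambda_m=\Lambda]\bigr|
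 \ll m^{-A}.
\]
\end{proposition}

\begin{proof}
Cut the path into blocks of length $L$ and a shorter remainder. The
block $w$ starting at time $t$ contributes $\zeta_tB_w/\Lambda_w$ to
$\zeta B_m/\Lambda_m$. Condition on the remainder and on the endpoints
and slopes of all blocks. The blocks are then independent. Let
$\kappa_t\le1$ be the modulus of the conditional mean of
$\chi(\zeta_tB_w/\Lambda_w)$; it is $\mathcal F_{t+L}$-measurable. It
suffices to bound $\E_s\prod_t\kappa_t$.

Suppose that $t$ is white. With probability at least $c$, the next block
has the endpoint and slope of Lemma~\ref{lem:span}. Two of its possible
phases then differ by more than $\varepsilon_0$. Hence
$\E[\kappa_t\mid\mathcal F_t]\le q$ for a constant $q\in(0,1)$. The
running product of the $\kappa_t$, divided by $q$ once for each white
time, is therefore a supermartingale. Over a window as in
Lemma~\ref{lem:window}, the mean of $\prod\kappa_t$ is consequently at
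most $q^h+o(1)$ for every $h$. So it tends to zero uniformly as
$N\to\infty$.

Put $N_j=(M+1)^jL\lceil m^{5/6}\rceil$ and
$t_j=N_j-L\lfloor\lev\zeta/L\rfloor$, so that $t_{j+1}-t_j=MN_j$. For
large $m$, at least $c\log m$ of the windows $[t_j,t_{j+1})$ lie in
$[0,m]$. By \eqref{eq:LD}, outside an event of probability
$O(e^{-cm^{1/3}})$ all of them satisfy
$\lev\zeta_{t_j}=N_j+O(m^{2/3})\in[N_j/2,2N_j]$. The last condition is
$\mathcal F_{t_j}$-measurable. Given $\varepsilon>0$, successive
conditioning now gives, for large $m$,
\[
 \E_s\prod_t\kappa_t\le\varepsilon^{c\log m}+O(e^{-cm^{1/3}}).
\]
Here $c$ does not depend on $\varepsilon$, and the assertion follows.
\end{proof}

\section{\textbf{Fine-scale mixing}}\label{sec:mixing}

For $a\ge0$, let $\cE_a\subset K'$ be the box with centre zero and radii
$e^{a\mu_v}$, and let $\phi_a$ be its uniform probability density. The
Fourier transforms of balls give, for $t\ge0$,
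\begin{equation}\label{eq:ball}
 \widehat\phi_a(\xi)=
 \begin{cases}1+O(e^{-ct}),&\lev\xi\le a-t,\\
 O(e^{-ct}),&\lev\xi\ge a+t.\end{cases}
\end{equation}
Also, translating a box by at most $\varepsilon<1$ times its radius at
each place changes its uniform density by $O(\varepsilon)$ in $L^1$.

Let $\nu_n^{s,s',\Lambda}$ be the law under $\Pb_s$ of the image of $B_n$
in $K'$, restricted to the event $\{s_n=s',\Lambda_n=\Lambda\}$ and not
normalized. Put
\[
 D_n(a,b)=\max_s\sum_{s',\Lambda}
 \bigl\|\nu_n^{s,s',\Lambda}*(\phi_a-\phi_b)\bigr\|_1 .
\]
Conditioning on the first step writes each measure $\nu_{n+1}$ as an
average of translates of measures $\nu_n$. Hence $D_{n+1}\le D_n$.

\begin{lemma}\label{lem:onestep}
There is $\eta>0$ such that $D_n(a,b)\ll n^{-A}$ whenever
$(1-\eta)n\le a,b\le n+n^{3/4}$.
\end{lemma}

\begin{proof}
Put $m=\lfloor2\eta n\rfloor$ and $a'=(1+\eta)n$. Convolving
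$\phi_a-\phi_b$ with $\phi_{a'}$ changes it by $O(e^{-cn})$ in $L^1$.
Split the path into its first $m$ steps $u$ and the remainder $w$, so
that $B_n=\Lambda_wB_u+B_w$. Discard the paths for which
$\log|\Lambda_u|_v$ or $\log|\Lambda_w|_v$ differs from $m\mu_v$ or
$(n-m)\mu_v$, respectively, by more than $n^{2/3}$ for some $v\in S$.
Discard also those with $\|B_w\|>R=n^{A/\gamma}$. By
Lemma~\ref{lem:moments}, the total cost is $O(n^{-A})$.

Fix one of the $O(n^C)$ remaining values of
$(s_m,\Lambda_u,s_n,\Lambda_w)$. By the Markov property its contribution
is
\[
 f=\nu'*\nu''*\phi_{a'}*(\phi_a-\phi_b),
\]
where $\nu'$ and $\nu''$ are the corresponding restricted laws of
$\Lambda_wB_u$ and $B_w$. For small $\eta$ we have
$\|\Lambda_wB_u\|\le e^{-cn+Cm}\le1$. Thus $f$ is supported in a set of
volume $O(R^d)$.

Since $\mu_{v_0}<0$, we may also take $\eta$ so small that
\[
 (1-2\eta)\sum_{v\in S}d_v\mu_v<(1+\eta)\sum_{v\in S'}d_v\mu_v .
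\]
Then $|\Lambda_w|_S\ll\vol\cE_{a'}$. Apply \eqref{eq:sep} to a translate
of $\cE_{a'}$ times the ball of radius $R$ at $v_0$. This gives
$\|\nu''*\phi_{a'}\|_\infty\ll R^2$, and hence
$\|\nu''*\phi_{a'}\|_2\ll R$.

By \eqref{eq:ball}, we have
$|\widehat\phi_a-\widehat\phi_b|(\xi)\ll e^{-cn^{3/4}}$ unless
\[
 (1-\eta)n-n^{3/4}\le\lev\xi\le n+2n^{3/4}.
\]
In this range $\zeta=\xi\Lambda_u\Lambda_w$ has level
$\lev\xi-n+O(n^{2/3})$, which lies in $[-2m/3,m^{4/5}]$ for large $n$.
Since $\xi\Lambda_wB_u=\zeta B_u/\Lambda_u$,
Proposition~\ref{prop:fourier} gives $\widehat{\nu'}(\xi)\ll n^{-A'}$
for every $A'$. Plancherel's theorem and Cauchy--Schwarz yield
$\|f\|_1\ll R^{1+d/2}n^{-A'}$. Take $A'$ large in terms of $A$ and sum.
\end{proof}

\begin{theorem}[fine-scale mixing]\label{thm:mix}
We have $D_k(k+k^{3/4},k^{1/3})\ll k^{-A}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:onestep} bounds $D_k(k+k^{3/4},k)$. Put $n_0=k$ and
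$n_{i+1}=\lceil(1-\eta)n_i\rceil$. As long as $n_i\ge k^{1/3}$, every
$b\in[n_{i+1},n_i]$ satisfies $D_k(n_i,b)\le D_{n_i}(n_i,b)\ll k^{-A-1}$.
We reach $k^{1/3}$ in $O(\log k)$ such steps, and the triangle
inequality completes the proof.
\end{proof}

\section{\textbf{Transport of cells}}\label{sec:transport}

Let $(s,\cB)$ be a cell with centre $a$ and radii $r_v$. Its
\emph{scale} is $U=\max_{v\mid\infty}\log r_v$. It is
\emph{$\Delta$-regular} if $\|a\|\le e^\Delta$ and $r_v\ge e^{-\Delta}$
for all $v\in S$, and it is \emph{good} if it is $U^{2/3}$-regular. A
$\Delta$-regular cell has volume $\gg e^{U-C\Delta}$. No other condition
is imposed on its shape. Put
\[
 c_0=\tfrac12\min_{v\in S}|\mu_v|,\qquad
 C_0=\max_{s\in\cR,\,v\in S}\bigl|\log|\lambda_s|_v\bigr|,\qquad
 C_1=C_0+4 .
\]
Let $\cG_k$ be the event that $\|B_k\|\le e^{\sqrt k}$ and
$|\log|\Lambda_k|_v-k\mu_v|\le k^{2/3}$ for all $v\in S$. Its complement
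has probability $O(k^{-A})$. Let $\cB_k$ be the box with centre $B_k$
and radii
\[
 \max\{r_v|\Lambda_k|_v,\ e^{-\sqrt k}\}\qquad(v\in S).
\]

\begin{proposition}[good cells]\label{prop:good}
Fix a sufficiently small $\delta>0$. Let $(s,\cB)$ be a good cell of
sufficiently large scale $U$, and put $k=\lceil\delta U\rceil$. On
$\cG_k$, the pair $(s_k,\cB_k)$ is a good cell with scale in
$[U-C_0k,U-c_0k]$. For every $F:\cD\to[0,1]$,
\[
 \Phi_{F\circ T^k}(s,\cB)
 =\E_s[\Phi_F(s_k,\cB_k);\cG_k]+O_\delta(U^{-A}\Sigma+e^{-ck}),
\]
where $\Sigma$ is the supremum of $\Phi_F$ over the $C_1k$-regular cells
with scale in the same interval.
\end{proposition}

\begin{proof}
On $\cG_k$ we have $|\Lambda_ka|_v\le e^{-\sqrt k}$ for all $v\in S$.
Thus the $Q$-part of $\cB_k$ is a small box containing
$\Lambda_ka+B_k\in(s_k)_Q$, and the first assertion follows. For small
$\delta$, all cells in this proof have volume at least $e^{U/2}$.

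Let $\mathcal T\supseteq\cG_k$ be the event that $\|B_k\|\le e^k$ and
$|\Lambda_k|_v\le e^{-c_0k}$ for $v\in S$. By Lemmas~\ref{lem:terras}(b)
and~\ref{lem:moments},
\[
 \Phi_{F\circ T^k}(s,\cB)
 =\E_s[\Phi_F(s_k,\Lambda_k\cB+B_k);\mathcal T]+O(e^{-ck}).
\]
Choose $v_0\mid\infty$ with $r_{v_0}=e^U$.

We first express both averages as integrals of the same function. Fix a
value $(s',\Lambda)$ of $(s_k,\Lambda_k)$ which occurs on $\mathcal T$.
Call $v\mid\infty$ \emph{long} if $r_v|\Lambda|_v\ge e^{2k}$; the place
$v_0$ is long. Let $\cE\subset K_S$ be the box with centre zero, radius
$r_v|\Lambda|_v$ at the long places, and radius $e^{-C_1k}$ elsewhere.
For $z\in K'$, let $z^\circ\in K_S$ be zero at the long places and equal
to $z$ elsewhere. Put $G(z)=\Phi_F(s',z^\circ+\cE)$ if
$(s',z^\circ+\cE)$ is a $C_1k$-regular cell, and $G(z)=0$ otherwise.
Then $0\le G\le\Sigma$.

Let $\cB'$ be $\Lambda\cB+B_k$ on $\mathcal T$, or $\cB_k$ on $\cG_k$.
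Let $Z$ be uniform in the projection of $\cB'$ to $K'$. We claim that
\begin{equation}\label{eq:G}
 \Phi_F(s',\cB')=\E\,G(Z)+O(e^{-ck}).
\end{equation}
Each pair $(s',Z^\circ+\cE)$ is a $C_1k$-regular cell. Therefore
$\E\,G(Z)=(\vol\bar s')^{-1}\sum_{x\in s'}F(x)p(x)$, where $p$ is the
density of $Z^\circ$ plus an independent uniform element of $\cE$. At a
long place, the centre of $\cB'$ is at most $2e^{-k}$ times its radius.
At any other place, the radius of $\cE$ is at most $e^{-k}$ times that
of $\cB'$. Let $\cB'_\pm$ be obtained from $\cB'$ by multiplying the
archimedean radii by $1\pm2e^{-k}$. Then $0\le p\le1/\vol\cB'$, with
equality on the right in $\cB'_-$, and $p=0$ outside $\cB'_+$.
Lemma~\ref{lem:count}, applied to $\cB'_\pm\times\bar s'$, proves
\eqref{eq:G}.

It remains to show that the two laws of $(s_k,\Lambda_k,Z)$, restricted
to $\mathcal T$ and $\cG_k$ respectively, differ by $O(k^{-A})$ in total
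variation. At this cost we may keep only the slopes allowed by $\cG_k$
and remove the restrictions on $B_k$. For fixed $(s',\Lambda)$, the two
laws of $Z$ are then the convolutions of $\nu_k^{s,s',\Lambda}$ with the
laws of $Y$ and $Y^+$. Here $Y$ is uniform in the projection of
$\Lambda\cB$, and $Y^+$ in that of $\cB_k-B_k$.

Both boxes have radii at least $\exp(k\mu_v-O_\delta(k^{2/3}))$. A
further convolution with $\phi_{k+k^{3/4}}$ therefore costs
$O(e^{-ck^{3/4}})$. By Theorem~\ref{thm:mix}, this kernel may be
replaced by $\phi_{k^{1/3}}$ at a total cost $O(k^{-A})$. Finally, $Y$
and $Y^+$ can be coupled so that $|Y-Y^+|_v\le3e^{-\sqrt k}$ for all
$v\in S'$. A translation of this size changes $\phi_{k^{1/3}}$ by
$O(e^{-\sqrt k/2})$ in $L^1$.
\end{proof}

The next estimate controls $\Sigma$. It loses a power of $U$, which the
factor $U^{-A}$ will absorb.

\begin{proposition}[regular cells]\label{prop:regular}
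There is $C_2\ge1$ with the following property. Let $(s,\cB)$ be a
$\Delta$-regular cell of scale $U$, and let $n$ be a sufficiently large
integer with $C_2\Delta\le n\le U/C_2$. For $F:\cD\to[0,1]$ put
$F^\flat=\min_{0\le t\le2n}F\circ T^t$. Then
\[
 \Phi_{F^\flat}(s,\cB)\ll n^C\Sigma'+e^{-cn},
\]
where $\Sigma'$ is the supremum of $\Phi_F$ over the good cells with
scale in $[U-2C_0n,U-c_0n/2]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, outside probability $O(e^{-cn})$ a path of
length $2n$ has a time $t\in[n,2n]$ with $\|B_t\|\le R_0$ and
$\|\Lambda_t\|\le e^{-c_0n}$. For large $C_2$, every set $\cB\times[w]$
with $w$ of length $2n$ has volume $\gg1$. Hence the exceptional paths
contribute $O(e^{-cn})$.

Fix one of the $O(n^C)$ values $(t,s',\Lambda)$ of $(t,s_t,\Lambda_t)$.
Consider the points $x$ of the cell whose path has these data and
satisfies $\|B_t\|\le R_0$. Since $\|\Lambda a\|\le1$, the image
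$y=T^t(x)$ is a point of the cell $(s',\cB^+)$ with $Q$-part $s'_Q$,
archimedean centre zero and archimedean radii $r_v|\Lambda|_v+R_0+1$.
This cell occurs in the definition of $\Sigma'$.

Given $y$, the point $x$ lies in $\cB\times\bar s$ and within
$R_0/|\Lambda|_v$ of $y/\Lambda$ at each archimedean place. It thus lies
in a box of volume
\[
 \asymp\prod_{v\mid\infty}\min\{r_v,R_0/|\Lambda|_v\}^{d_v}\prod_{v\in Q}r_v
 \asymp\frac{\vol\cB}{\vol\cB^+}.
\]
The factor at the place of largest radius is at least $e^{c_0n}$, and
the other factors have product at least $e^{-C\Delta}$. So the volume is
$\gg1$ for large $C_2$. By Lemma~\ref{lem:count}, each $y$ comes from
$O(\vol\cB/\vol\cB^+)$ points $x$. Since $F^\flat(x)\le F(y)$, the
contribution of $(t,s',\Lambda)$ is $O(\Phi_F(s',\cB^+))$.
\end{proof}

\section{\textbf{Almost bounded orbits}}\label{sec:bounded}

\begin{theorem}[almost bounded orbits]\label{thm:A}
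Let $T:\cD\to\cD$ be a contracting Collatz-type map of finite type over a
number field of degree $d$. There are $c,C>0$ such that, for all
$X,H\ge2$,
\begin{equation}\label{eq:A}
 \#\{x\in\cD:\|x\|\le X,\ \|T^n(x)\|>H\text{ for }0\le n\le C\log X\}
 \le CH^{-c}X^d .
\end{equation}
If $f(x)\to\infty$ as $\|x\|\to\infty$, then $\min_n\|T^n(x)\|<f(x)$ for
a set of $x\in\cD$ of natural density one.
\end{theorem}

\begin{proof}
We may assume that $H$ is large and $X\ge H$. We first count the points
in the states of one recurrent class $\cR$. The degenerate case is
Lemma~\ref{lem:anti}(a), so let $\cR$ be nondegenerate.

For real $t\ge0$, let $F_t$ be the indicator of the condition that
$\|T^n(x)\|>H$ for $0\le n\le t$. Then $F_t\le F_{t'}\circ T^k$ whenever
$t'+k\le t$. Put $C_3=4/c_0$ and fix a large constant $U_*$. Let
$\epsilon(V)$ be the supremum of $\Phi_{F_{C_3U}}$ over all good cells of
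scale $U\in[U_*,V]$. The points of such a cell have size at most $2e^U$,
so $\epsilon(\log(H/2))=0$.

Consider a good cell of scale $U\ge\log(H/2)$. Put
$k=\lceil\delta U\rceil$ and $n=\lceil C_1C_2k\rceil$. Fix $\delta$ so
small that $C_0(k+2n)\le U/2$ and $n\le U/(2C_2)$. Apply
Proposition~\ref{prop:good} with $F=F_{C_3U-k}$. Its main term is at
most $\epsilon(U-c_0k)$, because $C_3U-k\ge C_3(U-c_0k)$.

To bound $\Sigma$, apply Proposition~\ref{prop:regular} with
$\Delta=C_1k$ and use $F_{C_3U-k}\le(F_{C_3U-k-2n})^\flat$. The resulting
good cells have scales $U'$ with $U/2\le U'\le U-c_0k-c_0n/2$. These
satisfy $C_3U'\le C_3U-k-2n$. Hence
$\Sigma\ll U^C\epsilon(U-c_0k)+e^{-cn}$. Taking $A$ large, we conclude
that the original cell satisfies
\[
 \Phi_{F_{C_3U}}\le(1+C/U)\,\epsilon((1-c_0\delta)U)+Ce^{-cU}.
\]
With $U_j=(1-c_0\delta)^{-j}\log(H/2)$, this gives
$\epsilon(U_{j+1})\le(1+C/U_j)\epsilon(U_j)+Ce^{-cU_j}$. Therefore
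\[
 \sup_V\epsilon(V)\le\prod_j(1+C/U_j)\sum_jCe^{-cU_j}\ll H^{-c}.
\]
For $s\in\cR$, the set $\{x\in s:\|x\|\le X\}$ is the point set of a good
cell of scale $\log X$. This proves \eqref{eq:A} for the points of the
recurrent states.

For the other points put $t=\lfloor\varepsilon\log H\rfloor$, with a small
constant $\varepsilon$. The chain is in a transient state at time $t$
with probability $O(e^{-ct})$. Apply Lemma~\ref{lem:terras}(a) to the
whole state space. The points of size at most $X$ which follow a path
$w$ of length $t$ lie in a box of volume $\asymp\Pb(w)X^d\gg1$. So
$O(e^{-ct}X^d)$ points are still in a transient state. The map $T^t$ is
at most $e^{Ct}$-to-one and sends points of size at most $X$ to points
of size at most $e^{Ct}X$. The recurrent case therefore bounds the left
side of \eqref{eq:A}, with a larger time constant, by
$O((e^{-ct}+e^{Ct}H^{-c})X^d)$. This proves \eqref{eq:A} if
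$\varepsilon$ is small. The last assertion follows by letting first $X$
and then $H$ tend to infinity.
\end{proof}

\begin{corollary}[commuting matrices]\label{cor:matrix}
Let $\ell\ge2$, and let $T:\Z^d\to\Z^d$ be given by
$T(x)=(M_jx+r_j)/\ell$ for $x\equiv j\pmod\ell$. Suppose that the integer
matrices $M_j$ commute, have determinants prime to $\ell$, and have no
common invariant subspace in $\Q^d$ other than $0$ and $\Q^d$. If
$\prod_j(M_j/\ell)$ has spectral radius less than one, then the
conclusions of Theorem~\ref{thm:A} hold for $T$, with any norm on $\R^d$.
\end{corollary}

\begin{proof}
The matrices generate a field $K$ of degree $d$. We may identify $\Z^d$
with a subgroup $\cD\subseteq\cO$ of finite index $N$, and $M_j$ with
multiplication by an integer $m_j$ prime to $\ell$. With
$\fl=\ell N\cO$, the map has finite type. Each $M_j$ is invertible on
$\Z_\ell^d$, so the successive residues modulo $\ell$ of a
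Haar-distributed point are independent and uniform. Every recurrent
class is entered with positive probability. By the law of large numbers
its drift is $\ell^{-d}\log\prod_j|m_j/\ell|_v$, which is negative for
$v\mid\infty$.
\end{proof}

\begin{remark}\label{rem:reducible}
Irreducibility cannot be omitted; compare \cite{Kionke}. Put
$T(x,y)=(\lfloor x/2\rfloor,\lfloor my/2\rfloor)$, where $m=3$ for even
$x$ and $m=1$ for odd $x$. The two drifts are $-\log2$ and
$\frac12\log\frac34$. Take $0\le x<2^k$ and $|y|<2^k$. After $k$ steps
the first coordinate is zero. For all but $o(4^k)$ of these points, the
second then has size $3^{k/2+o(k)}$. From that time on $m=3$, and the
orbit diverges.
\end{remark}

\section{\textbf{Invariant sets and the renewal equation}}\label{sec:density}

Let $E\subseteq\cD$ be invariant, put $F=\mathbf1_E$, and let $\cR$ be
nondegenerate. Implied constants may now depend on $E$. For
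$\bu=(u_v)_{v\mid\infty}$ with $u_v\in[-\infty,\infty)$, put
$U=\max_vu_v$. Define the \emph{profile} $\psi(s,\bu)$ to be the value of
$\Phi_F$ on the cell with state $s$, $Q$-part $s_Q$, archimedean centre
zero and archimedean radii $\max\{1,e^{u_v}\}$. The profile is bounded.
We write $\log|\lambda|$ for the vector $(\log|\lambda|_v)_{v\mid\infty}$.

\begin{proposition}[equidistribution and renewal]\label{prop:renewal}
Let $U$ be large.
\begin{enumerate}
\item[(a)] Let $(s,\cB)$ be a good cell of scale $U$. Suppose that for each
$v\mid\infty$ either $r_v=e^{u_v}$, or both numbers are at most
$\exp(U^{2/3})$. Then $\Phi_F(s,\cB)=\psi(s,\bu)+O(U^{-A})$.
\item[(b)] We have
$\psi(s,\bu)=\E_s\psi(s_1,\bu+\log|\lambda_s|)+O(U^{-A})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each point has a bounded number of preimages. Hence $F\circ T^k=F$
outside a set of $O(e^{Ck})$ points, which is negligible for small
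$\delta$. Apply Proposition~\ref{prop:good}, with $\Sigma\ll1$, to
$(s,\cB)$ and to the cell defining $\psi(s,\bu)$. On $\cG_k$, every
initial radius at most $\exp(U^{2/3})$ produces the radius
$e^{-\sqrt k}$. The two boxes $\cB_k$ therefore coincide, which proves
(a). For (b), use Lemma~\ref{lem:terras}(b) with $n=1$ and apply (a) to
the image cells.
\end{proof}

\begin{corollary}[the standard map]\label{cor:standard}
Let $G\subseteq\N$ be invariant under \eqref{eq:T}. Let $F_G(x)$ count its
elements up to $x$, and let $F_{a,j}(x)$ count those congruent to $a$
modulo $3^j$. Uniformly for $3^j\le\exp((\log x)^{2/3})$,
\[
 3^jF_{a,j}(x)=F_G(x)+O(x/\log^Ax).
\]
In particular, $\int_1^\infty|F_{2,1}(x)-F_G(x)/3|\,x^{-2}\,dx<\infty$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:renewal}(a) to
$\cB=[-x,x]\times(a+3^j\Z_3)$ and sum over the two parity classes.
\end{proof}

\begin{lemma}[convergence of the profile]\label{lem:profile}
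Suppose that $\cR$ satisfies the nonlattice condition. Then $\cR$ is
nondegenerate. For every $s\in\cR$ and every real vector $\mathbf a$, the
function $\psi(s,u\mathbf1+\mathbf a)$ converges as $u\to\infty$.
\end{lemma}

\begin{proof}
A finitely generated subgroup of $K^\times$ has discrete image under
$(\log|\cdot|_v)_v$. In a degenerate class, the vectors of the closed
paths would thus lie in a cyclic group, contrary to the nonlattice
condition.

Write $\psi(\bu)=\psi(s,\bu)$, and let $\mathbf S_n$ be the value of
$\log|\Lambda_t|$ at the $n$-th return to $s$. This is a random walk
whose steps have exponential tails and mean $(\mu_v/\pi(s))_v$. Sum
Proposition~\ref{prop:renewal}(b) up to the first return time, which
also has an exponential tail. We obtain
\begin{equation}\label{eq:renewal}
 \psi(\bu)=\E\psi(\bu+\mathbf S_1)+O\bigl((1+\max\{U,0\})^{-A}\bigr).
\end{equation}
Divide the archimedean places of largest drift into classes $J$,
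identifying two places when the corresponding coordinates of
$\mathbf S_1$ agree almost surely. Let $S_{n,J}$ be the common coordinate
of $\mathbf S_n$ on $J$. The slope of any closed path is a quotient of
slopes of closed paths through $s$. Hence $S_{1,J}$ is not confined to a
discrete subgroup.

Let $\psi_J(u)$ be the value of $\psi$ when $u_v=u+a_v$ on $J$ and
$u_v=-\infty$ elsewhere. It is continuous outside a countable set and
constant for large negative $u$. By \eqref{eq:renewal} and the
exponential tails, $z(u)=\psi_J(u)-\E\psi_J(u+S_{1,J})$ satisfies the
hypotheses of Lemma~\ref{lem:KRT}. Since
\[
 \psi_J(u)=\psi_J(-\infty)+\sum_{n\ge0}\E z(u+S_{n,J}),
\]
the function $\psi_J$ has a limit $\alpha_J$ at $+\infty$.

Now start from $\bu=u\mathbf1+\mathbf a$. Let $\tau$ be the first $n$ at
which all coordinates of $\bu+\mathbf S_n$ are at most $u^{1/4}$. We have
$\E\tau\ll u$, so \eqref{eq:renewal} gives
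$\psi(\bu)=\E\psi(\bu+\mathbf S_\tau)+o(1)$. Put
$n_0=\lfloor u/|\E S_{1,J}|\rfloor$, which does not depend on $J$.
Kolmogorov's inequality, the exponential tails and the central limit
theorem show that the following hold with probability $1-o(1)$:
\begin{enumerate}
\item[(i)] $|\tau-n_0|\le u^{0.6}$, and all steps up to time $2n_0$ have
size at most $u^{1/5}$;
\item[(ii)] $\mathbf S_n-\mathbf S_{n_0}=(n-n_0)\E\mathbf S_1+O(u^{0.4})$
for $|n-n_0|\le u^{0.6}$;
\item[(iii)] the numbers $S_{n_0,J}$ differ from one another by at least
$u^{0.45}$.
\end{enumerate}
Let $J^*$ maximize $S_{n_0,J}$. On this event the coordinates of
$\bu+\mathbf S_\tau$ are $(1+o(1))u^{1/4}$ on $J^*$ and negative
elsewhere. Thus $\psi(\bu)=\sum_J\alpha_J\Pb(J^*=J)+o(1)$. The
probabilities converge by the multivariate central limit theorem,
because distinct classes have almost surely distinct Gaussian limits.
\end{proof}

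\begin{theorem}[existence of natural densities]\label{thm:B}
Let $T:\cD\to\cD$ be a contracting nonlattice Collatz-type map of finite
type. Every invariant subset of $\cD$ has a natural density. The
densities of the grand orbits of $T$ add up to one.
\end{theorem}

\begin{proof}
For fixed $t$, the points which are in a transient state at time $t$ have
density $O(e^{-ct})$. It is therefore enough to prove that the points of
$E$ which follow a fixed path $w$, ending in a state $s$ of a recurrent
class $\cR$, have a density.

The map $g_w$ sends the points of size at most $X$ which follow $w$
bijectively onto the points of a fixed residue class in the archimedean
box with centre $B_w$ and radii $X|\Lambda_w|_v$. It preserves
membership in $E$, with finitely many exceptions. By
Lemma~\ref{lem:terras} for the whole state space, this residue class is
cut out of $s$ by congruences at primes outside $P$. Those at the primes
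of the set $Q$ attached to $\cR$ can be included in the box. The others
multiply the modulus of $s$ by an ideal $\fn$ prime to $P\cup Q$.

Replace $\fl$ by $\fl\fn$, and consider the new states lying over $\cR$.
The slopes of $\cR$ are units at $\fn$. Hence each transition of $\cR$
induces a bijection between the new states over its two ends. The law
$\pi$, spread uniformly over these fibres, is stationary, so all these
states are recurrent. Each of their recurrent classes projects onto
$\cR$ and has the same drifts and the same set $Q$. It also satisfies
the nonlattice condition, since a power of any closed path lifts to a
closed path.

For large $X$, the image is now the point set of a good cell over such a
class, and its volume is a constant times $X^d$. By
Proposition~\ref{prop:renewal}(a) and Lemma~\ref{lem:profile}, with
$u=\log X$ and $\mathbf a=\log|\Lambda_w|$, the value of $\Phi_F$ on this
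cell converges. This proves the first assertion.

Grand orbits are invariant, so they have densities. By
Theorem~\ref{thm:A}, the finitely many grand orbits which meet
$\{\|x\|\le H\}$ have total density $1-O(H^{-c})$. Let $H\to\infty$.
\end{proof}

\section{\textbf{Open problems}}\label{sec:problems}

The theorems above concern almost all orbits. They do not exclude a
divergent orbit of a contracting map, and they do not decide which grand
orbits have positive density. The following two questions concern the
hypotheses.

\begin{problem}[Noncommuting slopes]
Does Corollary~\ref{cor:matrix} hold for strongly irreducible families of
matrices with negative top Lyapunov exponent? Our proof conditions on
$\Lambda_n$, which would then have exponentially many values.
\end{problem}

\begin{problem}[Infinite chains]
Let $T$ be a Collatz-type map of $\Z$ which is not of finite type.
Suppose that the slope of $T^n$ has modulus at most $e^{-cn}$ outside a
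set of density $O(e^{-cn})$. Do almost all orbits attain almost bounded
values?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, \emph{Absolute
continuity and sharp integrability thresholds for algebraic Bernoulli
convolutions outside the Salem case}, arXiv:2612.39357.

\bibitem{Everett} C. J. Everett, \emph{Iteration of the number-theoretic
function $f(2n)=n$, $f(2n+1)=3n+2$}, Adv. Math. 25 (1977), 42--45.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt,
\emph{Linear equations in variables which lie in a multiplicative group},
Ann. of Math. 155 (2002), 807--836.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Garsia} A. M. Garsia, \emph{Arithmetic properties of Bernoulli
convolutions}, Trans. Amer. Math. Soc. 102 (1962), 409--432.

\bibitem{GGM} F. Gon\c{c}alves, R. Greenfeld and J. Madrid,
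\emph{Generalized Collatz maps with almost bounded orbits},
arXiv:2111.06170.

\bibitem{Inselmann} M. Inselmann, \emph{An approximation of the Collatz map
and a lower bound for the average total stopping time}, arXiv:2402.03276.

\bibitem{Kionke} S. Kionke, \emph{A geometric approach to divergent points
of higher dimensional Collatz mappings}, arXiv:1511.05893.

\bibitem{Korec} I. Korec, \emph{A density estimate for the $3x+1$ problem},
Math. Slovaca 44 (1994), 85--89.

\bibitem{Leen} Leen, preprint (2026), Theorem~2, as cited in \cite{PT}.

\bibitem{Leigh} G. M. Leigh, \emph{A Markov process underlying the
generalized Syracuse algorithm}, Acta Arith. 46 (1986), 125--143.

\bibitem{Matthews} K. R. Matthews, \emph{Generalized $3x+1$ mappings: Markov
chains and ergodic theory}, in The Ultimate Challenge: The $3x+1$ Problem,
Amer. Math. Soc., 2010, 79--103.

\bibitem{MW1} K. R. Matthews and A. M. Watts, \emph{A generalization of
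Hasse's generalization of the Syracuse algorithm}, Acta Arith. 43 (1984),
167--175.

\bibitem{MW2} K. R. Matthews and A. M. Watts, \emph{A Markov approach to the
generalized Syracuse algorithm}, Acta Arith. 45 (1985), 29--42.

\bibitem{Mazur} Mazur, preprint (2026), as cited in \cite{PT}.

\bibitem{Nashida} Nashida, preprint on the standard map (2026),
Theorem~1.1, as cited in \cite{PT}.

\bibitem{NashidaG} Nashida, preprint on generalized maps (2026),
Theorem~1.1 and Corollary~1.3, as cited in \cite{PT}.

\bibitem{PT} A. Petojevi\'c and S. Tamura, \emph{Coalescence of orbits,
natural density of invariant sets and primes for Collatz-type maps},
arXiv:2611.39424.

\bibitem{SO} M. Siegel and R. O'Dwyer, \emph{Almost-boundedness of
Collatz-type maps on number rings via archimedean methods},
arXiv:2609.33018.

\bibitem{Tao} T. Tao, \emph{Almost all orbits of the Collatz map attain
almost bounded values}, Forum Math. Pi 10 (2022), e12.

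\bibitem{Terras} R. Terras, \emph{A stopping time problem on the positive
integers}, Acta Arith. 30 (1976), 241--252.

\end{thebibliography}

\end{document}
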